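\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bS}{\mathbb S}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{ex}{Example}

\title{A short proof of the spectral characterization of reducible conical metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu and Zhu proved that a spherical conical metric is reducible exactly when the holomorphic extension of its Laplacian has a real $2$-eigenfunction. We give a short proof, which uses neither a series expansion of the eigenfunction at the cone points nor a character one-form. Bochner's identity is applied on a dense subspace of the domain where it has no boundary terms. An explicit formula then turns a real $2$-eigenfunction into a vector of $\RR^3$ fixed by the monodromy. We also recover their eigenvalue bound and dimension count, and determine all complex-valued $2$-eigenfunctions.
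\end{abstract}

\section{Introduction}

The monodromy of a spherical metric with cone points is defined by analytic continuation, while its spectrum is defined by a boundary value problem. Xu and Zhu~\cite{XZ} discovered that, for a suitable boundary condition, the eigenfunctions detect whether the monodromy is reducible. The purpose of this paper is to give a short and direct proof of their theorem.

We first fix notation. Let $P_1,\dots,P_n$ be distinct points of a compact connected Riemann surface $\Sigma$, and put $M=\Sigma\setminus\{P_1,\dots,P_n\}$. A \emph{spherical conical metric} with angles $2\pi\beta_j>0$ is a conformal metric $g$ of curvature one on $M$ such that, in a complex coordinate centered at $P_j$, it equals $|z|^{2\beta_j-2}|dz|^2$ times a positive continuous function. On the universal cover $\widetilde M$, the metric is the pullback of $4|dw|^2/(1+|w|^2)^2$ by a meromorphic function $f$, called a \emph{developing map}. This map is unique up to composition with ${\rm PSU}(2)$, and its monodromy lies in ${\rm PSU}(2)$.

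\begin{definition}
The metric $g$ is \emph{reducible} if $f$ can be chosen with monodromy in ${\rm U}(1)=\{w\mapsto e^{i\theta}w\}$, and \emph{trivially reducible} if $f$ is single-valued on $M$.
\end{definition}

Let $\Delta_g$ be the nonnegative Laplace--Beltrami operator. Its holomorphic extension $\Delta_g^{\Hol}$, introduced for flat cones by Hillairet~\cite{Hill}, has a domain $\calD^{\Hol}$ which we recall in Section~\ref{s:sa}. The main theorem of~\cite{XZ} is the following (see Theorems~\ref{t:eigen} and~\ref{t:fixed} for a more precise form).

\begin{theoremIntro}[Xu--Zhu]\label{t:A}
A spherical conical metric $g$ is reducible if and only if $\Delta_g\phi=2\phi$ has a nonzero real-valued solution $\phi\in\calD^{\Hol}$. Every such solution also lies in the domain of the Friedrichs extension.
\end{theoremIntro}

Reducible metrics have been studied through their developing maps and character one-forms in~\cite{UY,CWWX,Ere}, and the eigenvalue $2$ governs the deformation theory of spherical conical metrics~\cite{MZ}. The proof in~\cite{XZ} that an eigenfunction forces reducibility has two stages. The first justifies the Bochner argument of Lichnerowicz, Obata and Matsushima~\cite{Li,Ob,Ma} by separating variables at each cone point and following the series solution of each Fourier mode, for integer and non-integer $\beta_j$. The second integrates the one-form dual to the resulting vector field, verifies that this yields a developing map, and examines its zeros and poles.

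We keep Bochner's identity and replace both stages. The main observation is that, by the definition of $\calD^{\Hol}$, functions that are holomorphic on small punctured discs around the cone points are dense in it. Their complex gradients have \emph{compact support} in $M$. Bochner's identity therefore holds for them with no boundary term, and it extends to $\calD^{\Hol}$ by continuity. For a real $2$-eigenfunction it gives Obata's equation $\nabla^2\phi=-\phi\,g$. If $F:\widetilde M\to\bS^2\subset\RR^3$ is the developing map viewed as a map to the unit sphere, this equation says that
\[
V=\phi F+dF(\nabla\phi)
\]
is constant. Its value is the axis of the monodromy.

The map $V$ is not new. It is the classical parametrization of a surface by its support function, applied to $2$-eigenfunctions of branched covers by Montiel and Ros~\cite{MR}. Karpukhin and Zhu~\cite[Sections 2 and 3]{KZ} extended this to conical metrics, computed the derivative of $V$, and described the eigenfunction of~\cite{XZ} by a fixed vector, as we do below. Their subject is the Friedrichs extension, for which $V$ need not be constant. What we add is the density argument, which makes $V$ constant for the holomorphic extension without any local analysis of $\phi$.

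The same method gives the other two theorems of~\cite{XZ}. We write $[\beta]$ for the integer part of $\beta$.

\begin{theoremIntro}[Xu--Zhu]\label{t:B}
Every nonzero eigenvalue of $\Delta_g^{\Hol}$ is at least $2$. The complex gradient of a $2$-eigenfunction, real or not, is a meromorphic vector field on $\Sigma$ which is holomorphic on $M$ and has order at least $1-[\beta_j]$ at $P_j$.
\end{theoremIntro}

\begin{theoremIntro}[Xu--Zhu]\label{t:C}
If $g$ is reducible, the space of real $2$-eigenfunctions of $\Delta_g^{\Hol}$ has dimension $3$ when $g$ is trivially reducible, and dimension $1$ otherwise.
\end{theoremIntro}

We also show that every vector field allowed by Theorem~\ref{t:B} occurs (Theorem~\ref{t:complex}). This answers the questions on the existence and number of complex-valued eigenfunctions raised in~\cite[Section 5]{XZ}.

Section~\ref{s:sa} recalls the domains, and Section~\ref{s:eigen} constructs the eigenfunctions of a reducible metric. The proof of Theorem~\ref{t:A} is completed in Sections~\ref{ss:bochner} and~\ref{ss:fixed}; nothing after that point is needed for it. Theorems~\ref{t:B} and~\ref{t:C} are finished in Section~\ref{ss:dim}, and Section~\ref{s:discussion} contains examples. From~\cite{XZ} we use only the definitions.

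\section{The holomorphic extension of $\Delta_g$}\label{s:sa}

In a complex coordinate $z=x+iy$, write $g=\rho|dz|^2$ and $dA=\rho\,dx\,dy$. The Laplacian and the curvature equation are
\begin{equation}\label{e:basic}
\Delta_g=-4\rho^{-1}\partial_z\partial_{\bar z},\qquad (\log\rho)_{z\bar z}=-\tfrac12\rho .
\end{equation}
The domains are defined using the standard local form of the metric~\cite{FSX}: at a cone point of angle $2\pi\beta$ there is a complex coordinate $z=(\tan\frac r2)^{1/\beta}e^{i\theta}$ in which
\begin{equation}\label{e:model}
g=\frac{4\beta^2|z|^{2\beta-2}}{(1+|z|^{2\beta})^2}\,|dz|^2=dr^2+\beta^2\sin^2 r\,d\theta^2 .
\end{equation}
Near cone points $z$ always denotes this coordinate. Fix smooth real cutoff functions $\chi_j$ with disjoint supports in these charts, with $\chi_j=1$ near $P_j$.

Let $\langle\cdot,\cdot\rangle$ be the Hermitian product of $L^2=L^2(M,dA)$. The space $\calD^{\max}=\{w\in L^2:\Delta_gw\in L^2\}$ is a Hilbert space for the graph norm, and $\calD^{\min}$ is the closure of $C_c^\infty(M)$ in it. The Friedrichs domain $\calD^{\Fr}$ consists of the bounded functions in $\calD^{\max}$.

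\begin{definition}\label{d:hol}
The holomorphic extension is the restriction of $\Delta_g$ to
\[
\calD^{\Hol}=\calD^{\min}+S,\qquad S=\operatorname{span}_\CC\{\chi_jz^k:\ 1\le j\le n,\ k\in\ZZ,\ |k|<\beta_j\}.
\]
\end{definition}

Thus $C_c^\infty(M)+S$ is dense in $\calD^{\Hol}$ for the graph norm. In the other direction, we have a simple criterion for a function to lie in the domain.

\begin{lemma}\label{l:cutoff}
Let $h\in C^\infty(M)$ with $\Delta_gh\in L^2$. If $h=O(r)$ and $|\nabla h|=O(1)$ at every cone point, then $h\in\calD^{\min}$.
\end{lemma}

\begin{proof}
Take a smooth function $\eta$ with $\eta(t)=0$ for $t\le1$ and $\eta(t)=1$ for $t\ge2$. Let $\eta_\epsilon$ equal $\eta(r/\epsilon)$ near the cone points and $1$ elsewhere. Then
\[
\Delta_g(\eta_\epsilon h)-\eta_\epsilon\Delta_gh=h\,\Delta_g\eta_\epsilon-2g(\nabla\eta_\epsilon,\nabla h)
\]
is $O(\epsilon^{-1})$ and is supported on a set of area $O(\epsilon^2)$. So $\eta_\epsilon h$ stays bounded in the Hilbert space $\calD^{\min}$, and converges weakly there along a sequence $\epsilon\to0$. The limit is $h$, since $\eta_\epsilon h\to h$ in $L^2$.
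\end{proof}

\begin{remark}
In~\cite{XZ} the domain is written with $r^{k/\beta}e^{ik\theta}$ in place of $z^k$. This is the same space. Indeed, $z^k-(r/2)^{k/\beta}e^{ik\theta}=r^{2+k/\beta}b(r)e^{ik\theta}$ with $b$ smooth up to $r=0$, and since $k/\beta>-1$, Lemma~\ref{l:cutoff} applies to this difference multiplied by $\chi_j$.
\end{remark}

\section{A 2-eigenfunction from a fixed vector}\label{s:eigen}

Composing $f$ with inverse stereographic projection gives a local isometry
\[
F=\frac{(2\operatorname{Re} f,\ 2\operatorname{Im} f,\ 1-|f|^2)}{1+|f|^2}:\widetilde M\to\bS^2\subset\RR^3 .
\]
The Gauss formula for the unit sphere reads
\begin{equation}\label{e:gauss}
\nabla^2F=-F\,g .
\end{equation}
Under this projection ${\rm PSU}(2)$ becomes ${\rm SO}(3)$, and ${\rm U}(1)$ becomes the stabilizer of $(0,0,1)$. Hence $F\circ\gamma=R_\gamma F$ with $R_\gamma\in{\rm SO}(3)$ for each deck transformation $\gamma$, and \emph{$g$ is reducible if and only if}
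\[
W:=\{v\in\RR^3: R_\gamma v=v\text{ for all }\gamma\}\neq\{0\}.
\]
For $v\in W$, the function $\phi_v=v\cdot F$ is invariant under deck transformations, so it is defined on $M$.

\begin{theorem}\label{t:eigen}
For each nonzero $v\in W$, the function $\phi_v$ is a nonzero real element of $\calD^{\Hol}\cap\calD^{\Fr}$, and $\Delta_g\phi_v=2\phi_v$.
\end{theorem}

\begin{proof}
The equation is the trace of~\eqref{e:gauss}. Splitting $v$ into its components normal and tangent to the sphere gives $\phi_v^2+|\nabla\phi_v|^2=|v|^2$. Thus $\phi_v$ is nonzero and bounded, so it lies in $\calD^{\Fr}$. Its gradient is also bounded, and the punctured disc $\{0<r\le\epsilon\}$ has diameter $O(\epsilon)$, so $\phi_v=a_j+O(r)$ at $P_j$ for some constant $a_j$. By Lemma~\ref{l:cutoff}, $\phi_v-\sum a_j\chi_j\in\calD^{\min}$. Therefore $\phi_v\in\calD^{\Hol}$.
\end{proof}

\section{The spectral condition implies reducibility}\label{s:sp}

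We now show that there are no other real $2$-eigenfunctions.

\begin{theorem}\label{t:fixed}
If $\phi\in\calD^{\Hol}$ is real-valued and $\Delta_g\phi=2\phi$, then $\phi=\phi_v$ for some $v\in W$.
\end{theorem}

\subsection{A holomorphic vector field}\label{ss:bochner}

The \emph{complex gradient} of a function $w$ on $M$ is the vector field
\[
X_w=\xi\,\partial_z,\qquad \xi=\rho^{-1}w_{\bar z}.
\]
The quantities $\rho|\xi|^2$ and $|\xi_{\bar z}|^2$ do not depend on the coordinate. We write $\|X_w\|^2$ and $\|\bar\partial X_w\|^2$ for their integrals against $dA$.

\begin{lemma}\label{l:bochner}
For every $w\in\calD^{\Hol}$,
\begin{equation}\label{e:bochner}
4\|X_w\|^2=\langle w,\Delta_gw\rangle,\qquad
16\|\bar\partial X_w\|^2=\langle\Delta_gw-2w,\Delta_gw\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $w\in C_c^\infty(M)+S$. Then $w_{\bar z}=0$ near the cone points, so $X_w$ has compact support in $M$. For any $a\in C^\infty(M)$, Stokes' theorem for the compactly supported form $a\,\overline{w_{\bar z}}\,dz$ gives
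\begin{equation}\label{e:ibp}
\langle a,\Delta_gw\rangle=4\int_M a_{\bar z}\,\overline{w_{\bar z}}\,dx\,dy .
\end{equation}
Taking $a=w$ proves the first identity. Next, $\Delta_gw=-4\big(\xi_z+(\log\rho)_z\,\xi\big)$. Differentiating and using~\eqref{e:basic}, we get
\[
(\Delta_gw)_{\bar z}=-4\big(\xi_{z\bar z}+(\log\rho)_z\,\xi_{\bar z}\big)+2\rho\xi=-4\rho^{-1}(\rho\xi_{\bar z})_z+2w_{\bar z}.
\]
So~\eqref{e:ibp} with $a=\Delta_gw-2w$ becomes
\[
\langle\Delta_gw-2w,\Delta_gw\rangle=-16\int_M(\rho\xi_{\bar z})_z\,\bar\xi\,dx\,dy=16\int_M|\xi_{\bar z}|^2\rho\,dx\,dy ,
\]
where the last step is Stokes' theorem for the compactly supported form $\rho\,\xi_{\bar z}\,\bar\xi\,d\bar z$.

For general $w\in\calD^{\Hol}$, choose $w_\nu\in C_c^\infty(M)+S$ converging to $w$ in the graph norm. The right-hand sides of~\eqref{e:bochner} are continuous in that norm. Applied to $w_\mu-w_\nu$, the identities show that $X_{w_\nu}$ and $\bar\partial X_{w_\nu}$ converge in $L^2$. The limits are $X_w$ and $\bar\partial X_w$, because $w_\nu\to w$ as distributions on $M$. Hence~\eqref{e:bochner} passes to the limit.
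\end{proof}

\subsection{From the vector field to a fixed vector}\label{ss:fixed}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
By elliptic regularity $\phi$ is smooth on $M$, and Lemma~\ref{l:bochner} gives $\bar\partial X_\phi=0$. Therefore
\[
\nabla^2\phi(\partial_{\bar z},\partial_{\bar z})=\phi_{\bar z\bar z}-(\log\rho)_{\bar z}\,\phi_{\bar z}=\rho\,(\rho^{-1}\phi_{\bar z})_{\bar z}=0 .
\]
Since $\phi$ is real, conjugation gives $\nabla^2\phi(\partial_z,\partial_z)=0$ as well. The Hessian is thus a pointwise multiple of $g$. Its trace is $-2\phi$, so $\nabla^2\phi=-\phi\,g$.

Lift $\phi$ to $\widetilde M$ and set $V=\phi F+dF(\nabla\phi):\widetilde M\to\RR^3$. By~\eqref{e:gauss}, for every tangent vector $Y$,
\begin{align*}
dV(Y)&=d\phi(Y)F+\phi\,dF(Y)+dF(\nabla_Y\nabla\phi)-g(Y,\nabla\phi)F\\
&=dF(\phi Y+\nabla_Y\nabla\phi)=0 .
\end{align*}
So $V$ is a constant vector $v$. Deck transformations preserve $g$ and $\phi$, hence $V\circ\gamma=R_\gamma V$, which means that $v\in W$. Finally, $dF$ takes values orthogonal to $F$, so $v\cdot F=\phi$.
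\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By Theorems~\ref{t:eigen} and~\ref{t:fixed}, $v\mapsto\phi_v$ is a linear isomorphism from $W$ onto the space of real $2$-eigenfunctions in $\calD^{\Hol}$, and its image lies in $\calD^{\Fr}$. The metric is reducible exactly when $W\ne\{0\}$.
\end{proof}

\subsection{The real and complex 2-eigenspaces}\label{ss:dim}

\begin{proof}[Proof of Theorem~\ref{t:C}]
The dimension in question is $\dim W$. A rotation fixing a plane pointwise is the identity. So if $W\ne\{0\}$, either $\dim W=1$, or all the $R_\gamma$ are trivial and $\dim W=3$.
\end{proof}

The complex eigenspace has an equally explicit description. On smooth surfaces of constant curvature, such a correspondence with holomorphic sections is familiar from the theory of Landau levels (see~\cite[Section 7]{Ch}), so the point is to find the right condition at the cone points.

\begin{theorem}\label{t:complex}
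The map $\phi\mapsto X_\phi$ is an isomorphism from $\ker(\Delta_g^{\Hol}-2)$ onto the space of meromorphic vector fields $X$ on $\Sigma$ that are holomorphic on $M$ and satisfy $\ord_{P_j}X\ge1-[\beta_j]$ for all $j$.
\end{theorem}

\begin{proof}
For a holomorphic vector field $X=\xi\partial_z$ on $M$, the function $\psi_X=-2\rho^{-1}(\rho\xi)_z$ is independent of the coordinate. By~\eqref{e:basic} we have $(\psi_X)_{\bar z}=\rho\xi$, so $\psi_X$ has complex gradient $X$ and $\Delta_g\psi_X=2\psi_X$. Suppose that $X$ is meromorphic at a cone point, with $\xi=\sum_{k\ge m}c_kz^{k+1}$. From~\eqref{e:model} we find $(\log\rho)_z=(\beta\cos r-1)/z$, and hence
\begin{equation}\label{e:psi}
\psi_X=-2\sum_{k\ge m}(k+\beta)c_kz^k+2\beta(1-\cos r)\,\frac{\xi}{z}.
\end{equation}

Now let $0\ne\phi\in\ker(\Delta_g^{\Hol}-2)$ and $X=X_\phi$. By Lemma~\ref{l:bochner}, $X$ is holomorphic on $M$ and $\|X\|<\infty$. Moreover $\psi_X=\frac12\Delta_g\phi=\phi$, so the map is injective. Near a cone point $\int|\xi|^2|z|^{4\beta-4}\,dx\,dy<\infty$, so $z^N\xi$ has a removable singularity for large $N$, and $X$ is meromorphic. Choose $m$ with $c_m\ne0$. If $m<-\beta$, then~\eqref{e:psi} shows that $|\phi|$ is comparable to $r^{m/\beta}$, which is not in $L^2$. Thus $m\ge-\beta$, that is, $\ord X=m+1\ge1-[\beta]$.

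Conversely, let $X$ be as in the statement, so that $m\ge-\beta$ at each cone point. The last term of~\eqref{e:psi} is $O(r)$ with bounded gradient, and so is the part of the sum with $k\ge\beta$. The term with $k=-\beta$, if present, has coefficient zero. The remaining terms have $|k|<\beta$. Hence $\psi_X=s+h$, where $s\in S$, $h=O(r)$ and $|\nabla h|=O(1)$. In particular $\Delta_gh=2\psi_X-\Delta_gs\in L^2$, and Lemma~\ref{l:cutoff} gives $\psi_X\in\calD^{\Hol}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
For an eigenfunction with eigenvalue $\lambda$, the identities~\eqref{e:bochner} give $\lambda\ge0$ and $\lambda(\lambda-2)\ge0$. The second assertion is contained in Theorem~\ref{t:complex}.
\end{proof}

\section{Further discussion}\label{s:discussion}

The density argument is special to the holomorphic extension. When some $\beta_j>1$, the Friedrichs domain contains $\chi_j\bar z$, whose complex gradient does not vanish near $P_j$. Indeed, there are metrics with real bounded $2$-eigenfunctions that are not of the form $\phi_v$~\cite{KZ}.

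By Theorem~\ref{t:complex}, the complex multiplicity of the eigenvalue $2$ depends only on $\Sigma$ and the divisor $\sum([\beta_j]-1)P_j$. On the Riemann sphere it equals
\begin{equation}\label{e:dim}
\max\Big\{0,\ 3+\sum_j([\beta_j]-1)\Big\}.
\end{equation}
The monodromy is detected only by the real elements of the eigenspace, as the following examples illustrate.

\begin{ex}
Let $g$ be the pullback of the round metric by $f(z)=z^d$, with $d\ge2$. By~\eqref{e:psi} and~\eqref{e:dim}, the $2d+1$ functions $(k+d\cos r)z^k$, $|k|\le d$, form a basis of the complex $2$-eigenspace. For $k=-1$ the real and imaginary parts are unbounded, so by Theorem~\ref{t:A} neither lies in $\calD^{\Hol}$. (The remark closing~\cite[Section 4]{XZ} gives the complex dimension as $3$ for both extensions. For the holomorphic extension it should be $2d+1$; the theorems of that paper are not affected.)
\end{ex}

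\begin{ex}
Take the spherical triangle formed by the points of the northern hemisphere with longitude in $[0,3\pi/2]$. Its double is a sphere with $(\beta_1,\beta_2,\beta_3)=(\frac32,\frac12,\frac12)$. The monodromy contains the half-turns about the two equatorial vertices. Their axes are perpendicular, so $W=\{0\}$ and the metric is irreducible. Nevertheless, by~\eqref{e:dim}, $2$ is a simple eigenvalue of $\Delta_g^{\Hol}$. The hypothesis that $\phi$ is real therefore cannot be removed from Theorem~\ref{t:A}.
\end{ex}

\footnotesize
\begin{thebibliography}{CWWX15}

\bibitem[Cha20]{Ch}
L.~Charles.
\newblock Landau levels on a compact manifold.
\newblock arXiv:2012.14190, 2020.

\bibitem[CWWX15]{CWWX}
Q.~Chen, W.~Wang, Y.~Wu, and B.~Xu.
\newblock Conformal metrics with constant curvature one and finitely many conical singularities on compact Riemann surfaces.
\newblock {\em Pacific J. Math.}, 273(1):75--100, 2015.

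\bibitem[Ere20]{Ere}
A.~Eremenko.
\newblock Co-axial monodromy.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 20:619--634, 2020.

\bibitem[FSX17]{FSX}
Y.~Feng, Y.~Shi, and B.~Xu.
\newblock On the explicit expression of a conformal metric of constant curvature one near a conical singularity.
\newblock {\em J. Univ. Sci. Technol. China}, 47(6):455--458, 2017.

\bibitem[Hil10]{Hill}
L.~Hillairet.
\newblock Spectral theory of translation surfaces: a short introduction.
\newblock {\em S\'emin. Th\'eor. Spectr. G\'eom.}, 28:51--62, 2009--2010.

\bibitem[KZ21]{KZ}
M.~Karpukhin and X.~Zhu.
\newblock Spherical conical metrics and harmonic maps to spheres.
\newblock arXiv:2104.10304, 2021.

\bibitem[Lic58]{Li}
A.~Lichnerowicz.
\newblock {\em G\'eom\'etrie des groupes de transformations}.
\newblock Dunod, Paris, 1958.

\bibitem[Mat57]{Ma}
Y.~Matsushima.
\newblock Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e kaehl\'erienne.
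\newblock {\em Nagoya Math. J.}, 11:145--150, 1957.

\bibitem[MR91]{MR}
S.~Montiel and A.~Ros.
\newblock Schr\"odinger operators associated to a holomorphic map.
\newblock In {\em Global differential geometry and global analysis (Berlin, 1990)}, Lecture Notes in Math. 1481, pages 147--174. Springer, 1991.

\bibitem[MZ19]{MZ}
R.~Mazzeo and X.~Zhu.
\newblock Conical metrics on Riemann surfaces, II: spherical metrics.
\newblock arXiv:1906.09720, 2019.

\bibitem[Oba62]{Ob}
M.~Obata.
\newblock Certain conditions for a Riemannian manifold to be isometric with a sphere.
\newblock {\em J. Math. Soc. Japan}, 14:333--340, 1962.

\bibitem[UY00]{UY}
M.~Umehara and K.~Yamada.
\newblock Metrics of constant curvature $1$ with three conical singularities on the $2$-sphere.
\newblock {\em Illinois J. Math.}, 44(1):72--94, 2000.

\bibitem[XZ21]{XZ}
B.~Xu and X.~Zhu.
\newblock Spectral properties of reducible conical metrics.
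\newblock {\em Illinois J. Math.}, 65(2):313--337, 2021. References are to arXiv:1909.00546.

\end{thebibliography}
\end{document}
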